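\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CR}{\operatorname{\mathsf{cr}}}
\newcommand{\mass}{\operatorname{\mathsf{m}}}
\newcommand{\ex}{\operatorname{\mathsf{ex}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The Crossing Number of Graphs with an Excluded Fat Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{crossing number, minor crossing number, planar decomposition, fat minor, induced minor, coarse graph theory}

\begin{abstract}
A graph $H$ is a \emph{$K$-fat minor} of a graph $G$ if $G$ contains a model of $H$ whose non-incident parts are at distance at least $K$. We prove that for all $H$, $K$ and $\Delta$, the $n$-vertex graphs with maximum degree at most $\Delta$ and no $K$-fat $H$-minor have crossing number $\Oh(n)$. Hence these graphs have planar decompositions of bounded width and linear order, although they need not be quasi-isometric to $H$-minor-free graphs.
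\end{abstract}

\maketitle

\section{Introduction}

The \emph{crossing number} $\CR(G)$ of a graph\footnote{Graphs are finite. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges, $\Delta(G)$ for the maximum degree, and $e(A,A')$ for the number of edges between disjoint vertex sets $A$ and $A'$. Logarithms are binary.} $G$ is the least number of edge crossings with which $G$ can be drawn in the plane; see \cite{Schaefer} for a survey. A cubic expander has quadratic crossing number. This paper asks what structure forces a graph of bounded degree to have linear crossing number.

Drawing a graph by recursive separation loses a logarithmic factor, even if the separators have size $\Oh(\sqrt n)$ \cite{Leighton}. The general linear bounds have instead come from topology. The first of them concerns surfaces.

\begin{theorem}[\cite{PT,BPT}]\label{thm:genus}
Graphs $G$ of bounded Euler genus satisfy $\CR(G)=\Oh(\sum_v\deg(v)^2)$.
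\end{theorem}

Wood and Telle \cite{WT} used planar decompositions\footnote{A \emph{planar decomposition} of $G$ is a planar graph $D$ whose vertices are subsets of $V(G)$, called bags. The bags containing any one vertex of $G$ must induce a nonempty connected subgraph of $D$, and the subgraphs for adjacent vertices must intersect or be joined by an edge. The \emph{width} is the largest size of a bag, and the \emph{order} is $|D|$.} and the graph minor structure theorem to reach all proper minor-closed classes. Dujmovi\'c, Kawarabayashi, Mohar and Wood \cite{DKMW} then obtained the optimal dependence on the degree.

\begin{theorem}[\cite{WT,DKMW}]\label{thm:minor}
For fixed $H$, graphs $G$ with no $H$-minor satisfy $\CR(G)=\Oh(\Delta(G)\,|G|)$.
\end{theorem}

Bokal, Fijav\v z and Wood \cite{BFW} proved a linear bound, independent of the degree, on the \emph{minor crossing number} of such graphs, which is the least crossing number of a graph having $G$ as a minor. They also showed that linear minor crossing number is equivalent to having a planar decomposition of bounded width and linear order. So a linear bound on the crossing number is itself a structure theorem.

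\subsection{Fat Minors}

A \emph{$K$-fat model} of $H$ in $G$ consists of a connected subgraph for each vertex of $H$ and, for each edge of $H$, a path joining the subgraphs of its ends. Any two of these objects must be at distance at least $K$ in $G$, unless they represent a vertex and an incident edge. If such a model exists, then $H$ is a \emph{$K$-fat minor} of $G$. This notion, introduced in \cite{CDNRV,Bonamy}, is central to coarse graph theory. Excluding $H$ as a minor excludes it as a $1$-fat minor, and excluding $H$ as an induced minor excludes it as a $2$-fat minor.

Georgakopoulos and Papasoglu \cite{GP} conjectured that graphs with no $K$-fat $H$-minor are uniformly quasi-isometric to graphs with no $H$-minor. This would have made the structure theorem available for them. The conjecture is false, even for maximum degree $3$ \cite{DHIM}, and in general it cannot be repaired by excluding a larger minor \cite{AD}. Properties of minor-free graphs have therefore had to be recovered one at a time. For example, graphs with an excluded fat minor have balanced separators covered by $\Oh(n^{1/2+\eps})$ balls of bounded radius \cite{BLPP}, satisfy a metric form of flatness \cite{FLMPP}, and have bounded Assouad--Nagata dimension \cite{CH}. Our main result recovers a topological property.

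\begin{theorem}\label{thm:main}
Let $H$ be a graph and let $K,\Delta\geq1$ be integers. There is a constant $c=c(H,K,\Delta)$ such that $\CR(G)\leq c\,|G|$ whenever $G$ has maximum degree at most $\Delta$ and no $K$-fat $H$-minor.
\end{theorem}

Planar decompositions of bounded width and linear order follow (Theorem~\ref{thm:decomp}). The degree bound cannot be dropped, even for the minor crossing number: $K_n$ has no $2$-fat $K_2$-minor, yet has quadratic minor crossing number \cite{BFM}. Disjoint copies of $K_{3,3}$ show that the linear bound is tight for $H=K_5$.

The proof constructs random fat minors of $G$, called skeletons, which exclude an ordinary minor. A skeleton need not reproduce the distances of $G$. What we show is that, after suitable contractions, the edges of $G$ can be rerouted along skeletons so that the sum of the squared loads is linear. Section~\ref{sec:multi} shows that this suffices for a drawing. Sections~\ref{sec:linked} and \ref{sec:pieces} decompose $G$, Section~\ref{sec:skeleton} builds the skeleton, Section~\ref{sec:routing} does the rerouting, and Section~\ref{sec:final} completes the proof.

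\section{Multigraphs and Crossing Number}\label{sec:multi}

A multigraph $F$ may have loops, parallel edges and \emph{half-edges}. A half-edge has one end and is drawn as a curve from that end to infinity; its crossings count. Loops do not affect $\CR(F)$. The \emph{mass} of $F$ is $\mass(F):=\sum_v\deg(v)^2$. The \emph{boundary edges} of $U\subseteq V(F)$ are the edges and half-edges with exactly one end in $U$, and $\bd U$ is their number. Let $F\langle U\rangle$ be $F[U]$ together with a half-edge for each boundary edge. For a partition $\mathcal P$ of $V(F)$, obtain $F/\mathcal P$ by identifying each part to a vertex and deleting the edges inside parts.

We often use \emph{local redrawing}. In a small disc around a vertex $v$, the edge-ends at $v$ can be reconnected by straight segments, in pairs or to new vertices, in any prescribed way. This creates at most $\deg(v)^2$ crossings, and at most $p\deg(v)$ if we only detach and join $p$ pairs.

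\begin{lemma}\label{lem:glue}
Let $F$ have $d$ half-edges, and let $\mathcal P$ be a partition of $V(F)$.

\textup{(a)} $\CR(F)\leq\CR(F/\mathcal P)+\sum_U(\CR(F\langle U\rangle)+(\bd U)^2)$, summed over the parts with $|U|>1$.

\textup{(b)} If $\mathcal P=\{A,A'\}$ and $s=e(A,A')$, then $\CR(F)\leq\CR(F\langle A\rangle)+\CR(F\langle A'\rangle)+s(s+d)$.
\end{lemma}

\begin{proof}
For (a), replace the vertex $U$ by a small drawing of $F\langle U\rangle$, and join corresponding ends across an annulus so that each pair crosses at most twice. For (b), put the two drawings in disjoint discs, and continue the $d$ half-edges to infinity without crossings. Lead each of the $s$ edges around the first disc, along a corridor, and around the second disc. It crosses each half-edge at most once and each other such edge at most twice.
\end{proof}

The next lemma uses layering in the manner of Baker \cite{Baker}.

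\begin{lemma}\label{lem:insert}
There is an absolute constant $B\geq1$ with the following property. If $F'$ has no half-edges, and $F$ arises from $F'$ by adding $d$ edges or half-edges, then
\[\CR(F)\leq B\,(\CR(F')+\mass(F')+d^2).\]
\end{lemma}

\begin{proof}
We may assume $d\geq1$. Turn the crossings of an optimal drawing of $F'$ into vertices, giving a plane multigraph $P$ of mass $M\leq\mass(F')+16\CR(F')$. Let $L:=\lfloor\sqrt M\rfloor+1$. The depth of a face is its distance from the outer face in the dual, and the depth of a vertex is the least depth of an incident face. The depths of adjacent vertices $u,v$ differ by at most $\deg(u)+\deg(v)$. Group the vertices into slabs of $L$ consecutive depths, with a random offset. For some offset, at most $M/L\leq L$ edges join different slabs. Delete these edges, and draw the slabs side by side, each as in $P$.

From a vertex $v$, follow a shortest dual path in $P$ to the outer face. The edge crossed on entering a face of depth $i$ has both ends of depth at most $i$. So this curve crosses at most $L$ edges of the slab of $v$. Take such a curve for each of the at most $2(L+d)$ ends of the deleted and added edges, and uncross these curves by exchanging tails. Complete the edges outside the slabs. This draws $P$ and the added edges with $\Oh((L+d)^2)$ crossings. Finally restore the original crossings.
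\end{proof}

A graph is \emph{$h$-almost embeddable} if, after deleting at most $h$ \emph{apex} vertices, it is the union of a graph $G_0$ embedded in a surface of Euler genus at most $h$ and at most $h$ disjoint \emph{vortices}. A vortex has a path decomposition $(W_1,\dots,W_s)$ with bags of size at most $h$. It meets $G_0$ in vertices $u_i\in W_i$ that lie in this order around a disc. The discs are disjoint and their interiors avoid $G_0$. The \emph{torso} of a bag in a tree decomposition is obtained by making its intersection with each neighbouring bag a clique.

\begin{theorem}[\cite{RS}]\label{thm:RS}
For every $t$ there is an $h$ such that every $K_t$-minor-free graph has a tree decomposition in which adjacent bags share at most $h$ vertices and all torsos are $h$-almost embeddable.
\end{theorem}

We need Theorem~\ref{thm:minor} with the mass in place of $\Delta(G)|G|$. That form was conjectured in \cite{WT} and left open in \cite{DKMW}, so we include a proof.

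\begin{lemma}\label{lem:mass}
If $F$ has $d$ half-edges and no $K_t$-minor, then $\CR(F)=\Oh_t(\mass(F)+d^2)$.
\end{lemma}

\begin{proof}
First consider a multigraph $J$ with no half-edges whose underlying graph is $h$-almost embeddable. We claim that $\CR(J)=\Oh_h(\mass(J))$. At most $h\sqrt{\mass(J)}$ edges meet apex vertices, so by Lemma~\ref{lem:insert} we may assume there are none. View the disc of a vortex as the upper half-plane, with $u_i$ at $(i,0)$. Represent each vertex $x$ of the vortex by a horizontal bar over the interval $\{i:x\in W_i\}$, slightly extended. Give the bars distinct heights, ordered by degree. Draw each edge of the vortex vertically near an index whose bag contains both ends, and extend the edges of $G_0$ at $u_i$ vertically to the bar of $u_i$. A vertical segment with upper end at $x$ crosses at most $h$ bars, all of degree at most $\deg(x)$. Shrinking the bars to points, with their edges dragged along, thus gives at most $h\mass(J)$ crossings on the surface. Turn these into vertices, subdivide the edges, and apply Theorem~\ref{thm:genus}. The claim follows.

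Now we prove $\CR(F)\leq a\mass(F)+bd^2$ by induction on $|F|$, for suitable $a$ and $b$. In the decomposition from Theorem~\ref{thm:RS}, choose a nonempty bag $W$ such that each component $U_i$ of $F-W$ carries $d_i\leq d/2$ half-edges. Let $e_i:=e(U_i,W)$ and $M:=\sum_{x\in W}\deg(x)^2$. The neighbours of $U_i$ form a clique of size at most $h$ in the torso. Hence $\sum e_i^2\leq hM$, and
\[\textstyle\sum_i(\bd U_i)^2\leq\sum_i(\frac32d_i^2+3e_i^2)\leq\frac34d^2+3hM.\]
Contract each $U_i$ to a vertex, giving $F_1$. Delete the half-edges, and identify each non-isolated new vertex with the neighbour to which it sends most edges, keeping loops. Degrees in $W$ grow by a factor of at most $h+1$, and every non-loop edge is now parallel to an edge of the torso. The claim, local redrawing and Lemma~\ref{lem:insert} give $\CR(F_1)\leq c(M+d^2)$ with $c=c(t)$. Lemma~\ref{lem:glue}(a) completes the induction for $b:=4c+3$ and $a:=c+3h(b+1)$.
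\end{proof}

\section{Linked Sets}\label{sec:linked}

From now on $G$ is as in Theorem~\ref{thm:main}, and constants may depend on $H$, $K$ and $\Delta$. We may assume that $H$ is complete and has an edge. Let $t:=|H|+2\|H\|$. Two vertices or subgraphs are \emph{near} if their distance in $G$ is at most $K$.

We sometimes attach up to two \emph{dummy} half-edges to a vertex of $G$. They count as boundary edges but are never drawn. For $X\subseteq V(G)$, let $\CR(X)$ be the crossing number of $G\langle X\rangle$ without its dummies. With $B$ from Lemma~\ref{lem:insert}, let
\[\ex(X):=\CR(X)-B(\bd X)^2.\]
Dummies are used as follows. By cutting a spanning tree, a connected set $X$ with $|X|\geq s$ can be partitioned into connected sets of size between $s$ and $\Oh(s)$. To \emph{$s$-mark} $X$, attach one dummy to each of these sets. This adds at most $|X|/s$ dummies, and afterwards
\begin{equation}\label{eq:mark}
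|Y|=\Oh(s\,\bd Y)\qquad\text{for all }Y\subseteq X,
\end{equation}
since each set that meets $Y$ contributes its dummy or one of its edges to $\bd Y$.

The excluded fat minor enters the proof only through the next lemma. Similar relaxed models appear in \cite{KL,BLPP}.

\begin{lemma}\label{lem:model}
Let $\Gamma_0$ be a multigraph, and let $\mathcal P$ be a partition of $V(\Gamma_0)$ into connected sets. Map each vertex of $\Gamma_0$ to a vertex of $G$, and each edge to a walk between the images of its ends. Suppose that any two edges with near walks have ends in a common part. Then $\Gamma_0/\mathcal P$ has no $K_t$-minor.
\end{lemma}

\begin{proof}
Otherwise $\Gamma_0$ contains a model of the graph obtained from $H$ by replacing each edge $uv$ by a path $uabv$, in which each branch set $W_x$ is a union of parts. Represent $u$ by the walks of the edges inside $W_u$ and of the model edges leaving $W_u$. Represent $uv$ by the walks of the edges inside $W_a\cup W_b$. These subgraphs are connected, incident ones intersect, and by hypothesis no other two are near. So they contain a $K$-fat model of $H$.
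\end{proof}

For $A\subseteq X$, let $b_X(A)$ be the number of boundary edges of $X$ with their end in $A$. A connected set $X$ with $\bd X\geq1$ is \emph{$\lambda$-linked} if
\begin{equation}\label{eq:linked}
\min\{b_X(A),b_X(X\sm A)\}\leq\lambda\,e(A,X\sm A)\qquad\text{for all }A\subseteq X.
\end{equation}
It is \emph{linked} if this holds with $\lambda=10\log(2\bd X)$. If every component of $G[X]$ has a boundary edge, then \eqref{eq:linked} already implies that $X$ is connected. Let $f(w):=w\log(2w)$, with $f(0):=0$.

\begin{lemma}\label{lem:split}
Suppose $A$ violates \eqref{eq:linked} for $\lambda=10\log(2\bd X)$, and let $A':=X\sm A$. Then
\[\bd A,\bd A'\leq\bd X,\qquad f(\bd A)+f(\bd A')<f(\bd X),\qquad\ex(X)\leq\ex(A)+\ex(A').\]
\end{lemma}

\begin{proof}
Let $w:=\bd X$ and $s:=e(A,A')$, and say $a:=b_X(A)\leq w/2$. Since $a>10s\log(2w)$, we have $\bd A=a+s\leq0.55w$ and $\bd A'=w-a+s\leq w$. Thus
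\[f(\bd A)+f(\bd A')\leq f(w)+2s\log(2w)-0.8a<f(w).\]
Also $w^2-(\bd A)^2-(\bd A')^2\geq aw-4sw\geq s(s+w)$. Now apply Lemma~\ref{lem:glue}(b).
\end{proof}

We use the flow-cut theorem of \cite{LLR,AR}: if there are $q$ demands, and the demand across each cut is at most $\lambda$ times the size of the cut, then the demands have a fractional routing with edge congestion $\Oh(\lambda\log 2q)$. Part (b) below follows the method of building a minor from random flow paths \cite{BLR,KL,BLPP}.

\begin{lemma}\label{lem:flow}
Let $X$ be $\lambda$-linked, where $\lambda\geq1$. Let $w:=\bd X$ and $\lambda':=\lambda\log(2w)$.

\textup{(a)} For all boundary edges $a,b$ there is a random path $P_X(a,b)$ in $G[X]$ between their ends in $X$, such that $\sum_{a,b}\PP(z\in P_X(a,b))=\Oh(\lambda'w)$ for each vertex $z$.

\textup{(b)} Every partition $\mathcal Y$ of $X$ satisfies $w^2=\Oh(\lambda'^2\sum_{Y\in\mathcal Y}(\bd Y)^2)$. In particular, $w^2=\Oh(\lambda'^2|X|)$.
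\end{lemma}

\begin{proof}
For (a), give each pair $(a,b)$ demand $1/w$ and apply the flow-cut theorem.

For (b), choose $t$ boundary edges uniformly and independently, and join each two by an independent path from (a). By Lemma~\ref{lem:model} with $\Gamma_0=K_t$, some two disjoint edges of $K_t$ receive near paths. So two independent paths with uniform ends are near with probability at least $t^{-4}$. Each visits a given vertex with probability at most $p=\Oh(\lambda'/w)$. A path that meets $Y$ contains the end in $Y$ of a boundary edge of $Y$, so this happens with probability at most $p\,\bd Y$. There are $\Oh(\sum\bd Y)$ near pairs of vertices in different parts. Hence $t^{-4}=\Oh(p^2\sum(\bd Y)^2)$.
\end{proof}

\section{Decompositions of Tight Sets}\label{sec:pieces}

Let $\ga:=10^{-6}$, $\beta:=200\ga$, $\eps:=\ga/10$ and $\eta:=\eps/100$. A set $C$ is \emph{tight} if it is linked, $\bd C\geq k_0$, and $|C|\leq(\bd C)^{2+\eps}$. We write $k_C:=\bd C$, or just $k$ when $C$ is understood. The notation $a\lesssim b$ means $a\leq(\log k)^c\,b$ for some $c=c(H,K,\Delta)$. Its meaning does not change if $k$ is replaced by a fixed power of $k$. The constant $k_0$ is chosen so large that these logarithmic factors are dominated by each fixed positive power of $k$ that occurs below.

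This section and the next two prove the following lemma.

\begin{lemma}\label{lem:tight}
Every tight set $R$ has a partition into sets $Y$ with $\bd Y\leq k_R^{1-\ga}$, such that
\[\ex(R)\leq\sum_Y\big(\ex(Y)+\Oh(|Y|^{1-\eta})\big).\]
\end{lemma}

The \emph{collar} of a tight set $C$ consists of the vertices within distance $K$ in $G[C]$ of an end of a boundary edge. It contains every vertex of $C$ that is near a vertex outside $C$. The merging argument in the next proof is in the spirit of \cite{Racke,Chuzhoy}.

\begin{lemma}\label{lem:children}
Every tight set $C$ has a partition into linked sets, called its \emph{children}, with the following properties. Call a child $X$ \emph{heavy} if $\bd X\geq k^{1-4\ga}$, and \emph{light} otherwise.

\textup{(a)} Each collar vertex is a child. Each child has $\bd X\leq k^{1-\ga}$, and $\sum_X\bd X\leq k^{1+1.2\ga}$.

\textup{(b)} Let $U$ be a union of children. If they are all light, or if $\bd U\leq k^{1-2\ga}$, then $\sum_{X\subseteq U}\bd X\lesssim\bd U$.

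\textup{(c)} There is an acyclic flow on the edges between children, with value $\lesssim1$ on each edge, in which each light child $X$ is a source of $\bd X$ units and no flow leaves a heavy child.
\end{lemma}

\begin{proof}
Let $C^\circ$ be $C$ without its collar. Temporarily $s$-mark $C$ with $s:=k^{1-1.05\ga}$, so that $\bd C^\circ=\Oh(k^{1+1.15\ga})$. By Lemma~\ref{lem:split}, $C^\circ$ splits into linked sets $X$ with $\sum f(\bd X)\lesssim k^{1+1.15\ga}$. Lemma~\ref{lem:flow}(b) and \eqref{eq:mark} give $(\bd X)^2\lesssim|X|\lesssim s\,\bd X$, so $\bd X\leq k^{1-\ga}$. Remove the temporary dummies. Among the partitions of $C^\circ$ with all boundaries at most $k^{1-\ga}$, choose one minimising $\sum f(\bd X)$. Its parts are linked by Lemma~\ref{lem:split}. Adding the collar vertices gives (a). It follows that
\begin{equation}\label{eq:light}
\text{there are at most $k^{5.2\ga}$ heavy children, and }\sum_{X\text{ light}}(\bd X)^2\leq k^{2-2.8\ga}.
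\end{equation}

Now we prove (b). Each collar vertex in $U$ is near a boundary edge of $U$, so there are $\Oh(\bd U)$ of them. Hence $U^\circ:=U\cap C^\circ$ has $\bd U^\circ=\Oh(\bd U)$. Starting from $U^\circ$, split along violations of \eqref{eq:linked} by unions of children for as long as possible. This gives sets $Y$ with $\bd Y\leq\bd U^\circ$ and $\sum f(\bd Y)\leq f(\bd U^\circ)\lesssim\bd U$. By minimality, it suffices to show that each $\bd Y\leq k^{1-\ga}$. This is clear if $\bd U\leq k^{1-2\ga}$, so assume the children in $U$ are light.

Given a cut of $Y$ with $s'$ edges, move each child to the side holding most of its boundary edges. Children are linked, so $\lesssim s'$ ends of their boundary edges change side. The new cut has $\lesssim s'$ edges and satisfies \eqref{eq:linked}. Hence $Y$ is $\lambda$-linked for some $\lambda\lesssim1$. Lemma~\ref{lem:flow}(b) and \eqref{eq:light} give $(\bd Y)^2\lesssim k^{2-2.8\ga}$, as required.

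Finally we prove (c). Let $U$ be a union of light children, and let $s':=e(U,C\sm U)$. By (b) and the max-flow min-cut theorem, it suffices to show $b_C(U)\lesssim s'$. This is \eqref{eq:linked} if $b_C(U)\leq k/2$. Otherwise $\bd(C\sm U)\lesssim s'$. Applying Lemma~\ref{lem:flow}(b) to $C\sm U$ and the children in $U$ gives $k^2\lesssim s'^2+k^{2-2.8\ga}$. So $k\lesssim s'$.
\end{proof}

Fix a tight set $R$. The \emph{pieces} are $R$ and, recursively, the heavy tight children of pieces. All other children of pieces are \emph{leaves}. The leaves partition $R$. For a piece $C$, let $E_C$ be the set of edges joining distinct children of $C$, each with a fixed orientation. Let
\[\mu(C):=\sum_{\text{leaves }X\subseteq C}|X|^{1-\eta},\qquad\mu:=\mu(R).\]
The \emph{level} of $C$ is $\lfloor\log k_C\rfloor$. Pieces of the same level are disjoint. Using Lemma~\ref{lem:flow}(b), for each fixed $\alpha>0$ we therefore have
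\begin{equation}\label{eq:mu}
\mu(C)\geq|C|^{1-\eta}\geq k_C^{2-3\eta}\qquad\text{and}\qquad\sum_Ck_C^{-\alpha}\mu(C)=\Oh_\alpha(k_0^{-\alpha}\mu).
\end{equation}

A leaf $X$ with parent $C$ is \emph{mobile} if $\bd X<k_C^{1-30\ga}$, and \emph{fixed} otherwise. Collar vertices are mobile. A \emph{wire} is a random path in the multigraph obtained from $G[R]$ by contracting the leaves. The wire from a fixed leaf is trivial. The wire from a mobile leaf repeats the following step until it reaches a heavy leaf: take an outgoing edge of the current leaf in the flow of its parent, with probability proportional to the flow value. If this edge enters a child piece, then it arrives at a collar vertex, and the wire continues in the flow of that piece. Thus \emph{a wire never exits a piece}, and it ends at a fixed leaf.

For $e\in E_C$, run independent wires from the two leaves containing its ends. Let $\nu_C$ be the sum, over $e\in E_C$, of the distributions of the resulting triples (the edge and its two wires). A triple \emph{uses} $e$ and the edges of its wires. Its \emph{link} is the following path between the last leaves of the two wires. If the wires share no leaf, take both wires and $e$. Otherwise take the last leaf of the first wire that lies on the second, and the parts of both wires from there on.

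\begin{lemma}\label{lem:load}
Let $C\subseteq A$ be pieces at most $1/\ga$ generations apart. For each $g\in E_C$, the triples that use $g$ have $\nu_A$-measure $\lesssim1$.
\end{lemma}

\begin{proof}
Run the wires for all $e\in E_A$ together. Suppose that, for each light child $X$ of $C$, in expectation at most $\lambda\,\bd X$ wires start at $X$ or enter $C$ at $X$. Then the expected number of wires on each edge of $E_C$ is at most $\lambda$ times its flow value. For $C=A$ we can take $\lambda=1$. The boundary edges of a child piece of $C$ lie in $E_C$, so $\lambda$ grows by a factor $\lesssim1$ in each generation.
\end{proof}

The \emph{cells} of a piece $C$ are its leaf children and the children of its child pieces. They partition $C$. The \emph{type} of a triple of $C$ is the ordered pair of cells in which its wires end. Each of these cells is a fixed leaf child or a heavy grandchild. By Lemma~\ref{lem:children}(a) there are at most $k^{32\ga}$ such cells, and so at most $k^{64\ga}$ types. A type is \emph{frequent} if its $\nu_C$-measure is at least $k^{1-130\ga}$, and \emph{rare} otherwise.

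Run one further wire from each leaf $X$, independently, and let $\phi(X)$ be its last leaf. Write $\phi(v):=\phi(X)$ for $v\in X$. The \emph{type} of an edge $uv\in E_C$ is the pair of cells containing $\phi(u)$ and $\phi(v)$. The expected number of edges of each type is its $\nu_C$-measure. So the number $\rho(C)$ of edges in $E_C$ of rare type satisfies
\begin{equation}\label{eq:rare}
\EE\rho(C)\leq k^{1-66\ga}.
\end{equation}

\section{The Skeleton}\label{sec:skeleton}

For each piece $C$ and each frequent type, sample $N_C:=\lceil k^{40\ga}\rceil$ triples from $\nu_C$ conditioned on that type. Their links are the \emph{links of $C$}; there are at most $k^{105\ga}$. For each leaf $X$, choose a uniformly random boundary edge $a_X$, and for each boundary edge $g$ sample a path $P_X(g):=P_X(g,a_X)$. Different triples, the choices in different leaves, and $\phi$ are all independent. By Lemma~\ref{lem:flow}(a), with $k$ the boundary size of the parent of $X$,
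\begin{equation}\label{eq:centre}
\sum_g\PP(z\in P_X(g))\lesssim1\qquad\text{for all }z\in X.
\end{equation}

A leaf $X$ with parent $C$ is \emph{large} if $\bd X\geq k_C^{2/3}$. Fixed leaves are large. The large leaves on a link divide it into \emph{segments}. Let $\Gamma_0$ be the multigraph whose vertices are the fixed leaves and the large leaves on sampled links, and whose edges are the segments. Map the vertex $X$ to the end of $a_X$ in $X$. Map a segment to the walk in $G$ obtained by replacing each of its edges $g$, joining leaves $X$ and $X'$, by $P_X(g)$, $g$ and $P_{X'}(g)$.

\begin{lemma}\label{lem:connected}
For each piece $C$, the vertices of $\Gamma_0$ inside $C$ induce a connected subgraph. Every segment or link that meets $C$ has an end inside $C$.
\end{lemma}

\begin{proof}
Wires never exit pieces. This gives the second statement, and shows that each vertex of $\Gamma_0$ in $C$ is joined within $C$ to a fixed leaf. By induction it remains to show that the links of $C$ connect the child pieces and fixed leaf children of $C$ to one another.

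Suppose instead that these split into two nonempty classes, with no frequent type between them. Take an outcome of $\phi$ with $\rho(C)\leq k^{1-66\ga}$. It sends each child entirely into one class. So it splits $C$ into two unions of children with at most $k^{1-66\ga}$ edges between them. By \eqref{eq:linked}, one of these unions $U$ has $\bd U\lesssim k^{1-66\ga}$. But $U$ contains a child with boundary at least $k^{1-30\ga}$, contrary to Lemma~\ref{lem:children}(b).
\end{proof}

We now contract the pieces in which segments come too close. A piece $C$ is \emph{spoilt} if two segments with no common end have near vertices $z,z'$ on their walks, and $C$ is the smallest piece containing both $z$ and $z'$. For each end of each link of a piece $A$, the largest piece $S$ containing that end with $k_S\leq k_A^{0.99}$, if there is one, is \emph{capped}.

\begin{lemma}\label{lem:spoilt}
The probability that a piece $C$ is spoilt, but is not contained in a capped piece, is at most $k^{-0.1}$.
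\end{lemma}

\begin{proof}
Suppose this happens, with $z$ and $z'$ in leaves $X$ and $X'$. If $X=X'$, then $X$ is a child of $C$, and it is not large since it is not a common end. Otherwise $z$ and $z'$ lie in different children of $C$, and each of $X,X'$ is a child of $C$ or a collar vertex of a child piece. So each of the two segments lies on a link of a piece $A$ that is $C$, a child of $C$, or an ancestor of $C$. In the last case $k_A^{0.99}<k$ by Lemma~\ref{lem:connected}, so $A$ is at most $0.02/\ga$ generations above $C$. These pieces have at most $k^\beta$ links in total. Each comes from a triple whose distribution is at most $k^{\beta-1}\nu_A$. By Lemma~\ref{lem:load}, each edge at a possible leaf $X$ or $X'$ is used with $\nu_A$-measure $\lesssim1$.

Let $\kappa(g,g')$ be the probability that there are near vertices $z\in P_X(g)$ and $z'\in P_{X'}(g')$ in different children of $C$, for some end leaves $X$ of $g$ and $X'$ of $g'$. There are $\Oh(k^{1+1.2\ga})$ near pairs in different children. By \eqref{eq:centre} and independence,
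\[\sum_{g,g'}\kappa(g,g')\lesssim k^{1+1.2\ga}.\]
Distinct links are independent. So two given distinct links spoil $C$ with probability
\[\lesssim k^{2\beta-2}\Big(\sum_{g,g'}\kappa(g,g')+\sum_X(\bd X)^2\Big)\lesssim k^{2\beta-1/3+1.2\ga},\]
where $X$ ranges over the leaf children of $C$ that are not large. The sum over all pairs of links is at most $k^{-0.3}$.

Now suppose both segments lie on one link. A link is a path, so $X\neq X'$. Say $z\in P_X(g)$ and $z'\in P_{X'}(g')$, where $g$ and $g'$ are edges of the two segments. Some large leaf $W$ separates $g$ from $g'$ on the link. Up to symmetry, $g'$ follows $W$ on one of the wires, and $g$ is used by the rest of the triple. The parent of $W$ lies within $A$ and contains $X'$. Thus Lemma~\ref{lem:children}(a) leaves at most $k^{0.34}$ possibilities for $W$.

Fix $W$ and one of the two wires. Let $\pi$ be the $\nu_A$-measure of the event that this wire visits $W$ and continues. Given this event, the continuation is independent of the rest of the triple. By Lemma~\ref{lem:load} it uses $g'$ with probability $\lesssim1/\pi$. Hence the configurations that spoil $C$ in this way have measure
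\[\lesssim\min\Big\{\pi,\ \frac1\pi\sum_{g,g'}\kappa(g,g')\Big\}\leq k^{0.51}.\]
Summing over the links, the wires and $W$ gives probability $\lesssim k^{\beta}k^{\beta-1}k^{0.34}k^{0.51}\leq k^{-0.14}$.
\end{proof}

The maximal pieces among those that are spoilt or capped are \emph{collapsed}. A piece is \emph{open} if it is not contained in a collapsed piece. The \emph{skeleton} $\Gamma$ is obtained from $\Gamma_0$ by contracting the vertices in each collapsed piece to one vertex. By Lemmas~\ref{lem:model} and \ref{lem:connected}, \emph{$\Gamma$ has no $K_t$-minor}.

Let $Z$ be the sum of $k_S^{2+\beta}$ over the collapsed pieces $S$. By Lemma~\ref{lem:spoilt} and \eqref{eq:mu},
\begin{equation}\label{eq:Z}
\EE Z\leq\sum_C\big(k_C^{1.9+\beta}+2k_C^{105\ga+0.99(2+\beta)}\big)\leq\sum_Ck_C^{1.99}\leq\mu/100.
\end{equation}

\section{Skeletons and Crossing Number}\label{sec:routing}

Each edge in $E_C$ of frequent type now chooses one of the $N_C$ links of its type, uniformly and independently. For a cell $Y$ of $C$, let $y(Y)$ be the number of edges in $E_C$ whose chosen link meets $Y$. A triple whose link meets $Y$ uses a boundary edge of $Y$. So Lemma~\ref{lem:load} gives
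\begin{equation}\label{eq:mean}
\EE y(Y)\lesssim\bd Y.
\end{equation}

Let $S$ be a child piece of $C$, and let $Y$ be a heavy child of $S$. Let $z(Y)$ be the number of boundary edges of $S$ whose end $v\in S$ has $\phi(v)\subseteq Y$. A link of $C$ meets $Y$ only if one of its wires ends in $Y$. That wire first meets $S$ at an end $v$ of a boundary edge, which has $\nu_C$-measure $\lesssim1$ for each $v$. From there its last leaf is distributed as $\phi(v)$. Hence there is an integer $L=L_C\lesssim1$ with $\EE y(Y)\leq L\,\EE z(Y)$ for all such $Y$. Define $\xi(R):=0$ and
\[\xi(S):=\sum_{Y\text{ heavy child of }S}\max\{0,\,y(Y)-Lz(Y)\}.\]
Summing over the cells $Y$ and child pieces $S$ of $C$, let
\[q(C):=\rho(C)^2+\sum_Yy(Y)^2+\sum_S\xi(S)^2.\]

\begin{lemma}\label{lem:moment}
$\EE q(C)=\Oh(k^{-\eta}\mu(C))$ for every piece $C$.
\end{lemma}

\begin{proof}
This is trivial for $k\leq k_0^2$, so assume $k>k_0^2$. By \eqref{eq:mu}, terms that are $\lesssim k^{2-0.7\ga}$ are small enough. This covers $\EE\rho(C)^2\leq|E_C|\,\EE\rho(C)$, by \eqref{eq:rare}.

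First consider the variances. Let $p_e$ be the probability that $e$ is counted by $y(Y)$. If $e$ and $e'$ meet no common mobile leaf, then their types are independent. Given their types, they choose the same link with probability at most $1/N_C$, and otherwise their links are independent. So both are counted with probability at most $p_ep_{e'}+p_e/N_C$. Each edge shares a mobile leaf with at most $2k^{1-30\ga}$ edges, and $|E_C|/N_C\leq k^{1-30\ga}$. Thus $\operatorname{Var}y(Y)\lesssim k^{1-30\ga}\bd Y$. The cells have total boundary at most $2k^{1+2.4\ga}$, so $\sum_Y\operatorname{Var}y(Y)\lesssim k^{2-27\ga}$.

Each $z(Y)$ is a sum of independent bounded terms, so $\operatorname{Var}z(Y)=\Oh(\EE z(Y))$. Also
\[\xi(S)\leq\sum_Y\big(|y(Y)-\EE y(Y)|+L\,|z(Y)-\EE z(Y)|\big),\]
a sum of at most $k^{5.2\ga}$ terms. By Cauchy--Schwarz, $\sum_S\EE\xi(S)^2\lesssim k^{2-21\ga}$.

It remains to bound $\sum_Y(\EE y(Y))^2$ using \eqref{eq:mean}. The light children of $C$ are covered by \eqref{eq:light}. The heavy children of a child piece $S$ satisfy $\sum_Y\EE y(Y)\leq Lk_S$ and $\EE y(Y)\lesssim k_S^{1-\ga}$. Together with \eqref{eq:light}, this shows that the cells in $S$ contribute $\lesssim k_S^{2-\ga}$, and
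\[\sum_Sk_S^{2-\ga}\leq k^{1+1.2\ga+(1-\ga)^2}\leq k^{2-0.7\ga}.\]
Finally, a heavy leaf child $Y$ of $C$ has $\bd Y\geq k_0$ but is not tight. So $|Y|>(\bd Y)^{2+\eps}$, which gives $(\bd Y)^2\leq k^{-\eps/3}|Y|^{1-\eta}$. These cells contribute $\lesssim k^{-\eps/3}\mu(C)$.
\end{proof}

By \eqref{eq:mu}, \eqref{eq:Z}, Lemma~\ref{lem:moment} and Markov's inequality, we can fix all the random choices so that $Z\leq\mu/2$ and $\sum_Ck_C^{\eta/2}q(C)=\Oh(\mu)$. Call the collapsed pieces, and the leaves outside them, \emph{blocks}. Every piece $S$ has $\mu(S)\leq|S|\leq k_S^{2+\beta}$. Hence $R$ is open, every block has boundary at most $k_R^{1-\ga}$, and
\begin{equation}\label{eq:blocks}
\sum_{\text{blocks }Y}|Y|^{1-\eta}\geq\mu/2.
\end{equation}
Obtain $q^*(C)$ from $q(C)$ by adding $|E_C|^2$ for each collapsed child $S$ of $C$. Since $k_C^{\eta/2}|E_C|^2\leq k_S^{2+\beta}$,
\begin{equation}\label{eq:Q}
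Q_j:=\sum_{C\text{ of level }j}q^*(C)=\Oh(2^{-\eta j/2}\mu).
\end{equation}

We now build a multigraph $F$ on $V(\Gamma)$. Its \emph{real} edges are parallel to edges of $\Gamma$. Its other edges are \emph{virtual}, and each has a \emph{home}, which is a piece or leaf containing both its ends. For each open piece $C$ and each $e=uv\in E_C$, add a walk of new edges from $\phi(u)$ to $\phi(v)$, called the \emph{route} of $e$:
\begin{itemize}
\item If $e$ has rare type, the route is one virtual edge with home $C$.
\item If $e$ has frequent type $(Y,Y)$, the route is one virtual edge with home $Y$.
\item Suppose $e$ has frequent type $(Y,Y')$ with $Y\neq Y'$. On its link, call the last large leaf in $Y$ and the first large leaf in $Y'$ the \emph{ports}. Add a real edge for each segment between the ports. Join the ports to $\phi(u)$ and $\phi(v)$ by virtual edges with homes $Y$ and $Y'$.
\end{itemize}
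We make one adjustment, which will let us use the linkedness of pieces inside $F$. Let $Y$ be a heavy child of a child piece $S$ of $C$. The routes of $E_C$ have at most $y(Y)$ ports in $Y$, counted with multiplicity. Assign as many of these as possible to the $z(Y)$ boundary edges counted above, at most $L$ to each. If a port is assigned to an edge with end $w\in S$, replace its virtual edge by two virtual edges through $\phi(w)$, both with home $Y$. At most $\xi(S)$ of the ports in $S$ stay unassigned. Finally, replace all leaves by their images in $\Gamma$, and delete the real loops.

For an open piece $S$, let $x(S)$ be $\xi(S)$ plus the number of ends in $S$ of virtual edges whose home contains $S$.

\begin{lemma}\label{lem:F}
$\mass(F)=\Oh(\mu)$, and the open pieces $S$ of level $j$ satisfy $\sum_Sx(S)^2=\Oh(2^{-\eta j/2}\mu)$.
\end{lemma}

\begin{proof}
On a link of $C$, every large leaf strictly between the ports is itself a cell of $C$. So the routes of $E_C$ of frequent type put $\Oh(y(Y))$ edge-ends in each cell $Y$. The other routes have $2\rho(C)$ ends. Once real loops are deleted, a collapsed child of $C$ receives $\Oh(|E_C|)$ ends. Thus the routes of $E_C$ form a multigraph of mass $\Oh(q^*(C))$. Pieces of one level are disjoint, so the triangle inequality gives $\sqrt{\mass(F)}=\Oh(\sum_i\sqrt{Q_i})$.

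Only the routes of pieces containing $S$ contribute to $x(S)$. The same count, with the terms $\xi(S)^2$ of $q$, gives $(\sum_Sx(S)^2)^{1/2}=\Oh(\sum_{i\geq j}\sqrt{Q_i})$. Now apply \eqref{eq:Q}.
\end{proof}

If all edges were real, Lemma~\ref{lem:mass} would now apply. The next proof removes the virtual edges.

\begin{lemma}\label{lem:virtual}
$\CR(F)=\Oh(\mu)$.
\end{lemma}

\begin{proof}
Besides deleting loops, we use two operations, each with a \emph{charge}.

A \emph{contraction} contracts a connected set $U$ of $\Gamma$, in both $\Gamma$ and $F$. Real edges inside $U$ disappear, while virtual ones become loops. The charge is $\deg(U)^2$, where $\deg(U)$ denotes the degree in $F$ of the new vertex. Subdivide each virtual edge inside $U$ by a vertex outside $U$, and apply Lemmas~\ref{lem:glue}(a) and \ref{lem:mass}. This shows that $\CR(F)$ drops by at most $\Oh(\deg(U)^2+\sum_{v\in U}\deg(v)^2)$.

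A \emph{rerouting} replaces virtual non-loop edges by paths of new real edges. The charge is the increase in mass. By local redrawing, $\CR(F)$ drops by at most the charge.

Under these operations $\Gamma$ stays $K_t$-minor-free, and the routes stay edge-disjoint walks. The mass of $F$, plus the mass of all the vertices so far removed by contractions, grows by at most the charge. By Lemma~\ref{lem:mass}, it therefore suffices to remove all virtual edges with total charge $\Oh(\mu)$.

Virtual edges whose home is not an open piece are loops; delete them. Now treat the open pieces $S$ in order of increasing level. When $S$ is reached, let $V$ be the current set of vertices in $S$. It is connected in $\Gamma$ by Lemma~\ref{lem:connected}. Let
\[k:=k_S,\qquad x:=x(S),\qquad M:=\sum_{v\in V}\deg(v)^2,\qquad\delta:=k^{-\eta/20}.\]
We claim that the virtual edges with home $S$ can be removed, by operations inside $V$, with charge at most $\delta M+\delta^{-7}x^2$. Given this, Lemma~\ref{lem:F} bounds the charge at level $j$ by
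\[2^{-\eta j/20}\mass(F)+\Oh(2^{-0.15\eta j}\mu),\]
where $F$ is the current multigraph. Both coefficients are summable. So the mass stays $\Oh(\mu)$ and the total charge is $\Oh(\mu)$, as required.

To prove the claim, assume that some virtual edge has home $S$. Every remaining virtual edge with an end in $V$ has a home containing $S$, so there are at most $x$ such ends. Say that $w\in S$ is \emph{located} at the vertex of $V$ containing $\phi(w)$. For $U\subseteq V$, let $s(U)$ be the number of real edges between $U$ and $V\sm U$. Let $b(U)$ be the number of boundary edges of $S$ in $G$ whose end is located in $U$. Define $\deg(U)$ as above, even if $U$ is not connected. Then
\begin{equation}\label{eq:cuts}
\min\{b(U),k-b(U)\}\lesssim s(U)+x\qquad\text{and}\qquad\deg(U)\lesssim s(U)+b(U)+x.
\end{equation}
The first inequality holds because $S$ is linked, and the edges of $G[S]$ between different locations have edge-disjoint routes inside $V$.

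For the second, we must count the real edges from $U$ to the outside of $V$. Each lies on a route of a proper ancestor $A$ of $S$. If $A$ is not the parent of $S$, then the end in $U$ is a port, at which a virtual edge remains. There are at most $x$ such edges. If $A$ is the parent, follow the route into $S$. It stays in $S$ and reaches a port. Unless that port is unassigned, the route goes on to the location of the assigned boundary edge, along edges that are by now real. These subwalks are edge-disjoint. At most $s(U)$ of them exit $U$, at most $L_Ab(U)$ end in $U$, and at most $\xi(S)\leq x$ ports are unassigned. This proves \eqref{eq:cuts}.

Let $\sigma:=x+\delta^2\sqrt M$. If $k\leq\sigma/\delta$, contract all of $V$ and delete the loops with home $S$. By \eqref{eq:cuts}, the charge is $\lesssim\delta^2M+\delta^{-2}x^2$, which proves the claim. So assume $k>\sigma/\delta$.

Give each edge $uv$ of $\Gamma[V]$ length $\deg(u)+\deg(v)$. The real edges inside $V$ then have total length at most $M$. Let $D:=M/\sigma$, so $D\leq\delta^{-2}\sqrt M$. Take $P_S(a,a')$ for uniformly random boundary edges $a,a'$, and replace its edges by their routes. By Lemma~\ref{lem:flow}(a), the result contains a virtual edge with probability $\lesssim x/k\leq\delta$. Its real edges have expected length $\lesssim M/k\leq\delta D$. So the locations of the ends of $a$ and $a'$ are within distance $D$ with probability at least $\frac12$. Hence, for some $r\in V$, at least half the boundary edges are located within distance $D$ of $r$.

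By averaging, some ball around $r$ with radius between $D$ and $2D$ sends at most $M/D=\sigma$ real edges to its complement $U$ in $V$. Since $b(U)\leq k/2$, \eqref{eq:cuts} gives $\deg(U)\lesssim\sigma$. Contract each component of $\Gamma[U]$; the total charge is $\lesssim\sigma^2$. Take a shortest-path tree of the ball, rooted at $r$, and attach each contracted component to a neighbour in the ball. Along any path to the root, the degrees sum to $\lesssim\delta^{-2}\sqrt M+\sigma$. Let $\ell(v)$ be the number of ends of virtual edges with home $S$ in the subtree at $v$. Then
\begin{equation}\label{eq:tree}
\sum_v\ell(v)\deg(v)\lesssim x\,(\delta^{-2}\sqrt M+\sigma)\lesssim\delta^2M+\delta^{-6}x^2.
\end{equation}

For each $i\geq0$, the vertices with $2^i\leq\ell(v)<2^{i+1}$ induce at most $x/2^i$ paths in the tree. Let $W_i$ be their degree sum. Cut these paths greedily into maximal subpaths, each a single vertex or of degree sum at most $2^i$. Two consecutive subpaths have degree sum above $2^i$, so there are at most $(x+2W_i)/2^i$ subpaths. Contract those that are not single vertices. Then delete the loops with home $S$, and reroute the other virtual edges with home $S$ along the tree. The degree of each subpath grows by at most $2^{i+2}$. So the charge is
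\[\Oh\Big(\sum_{i:\,2^i\leq x}2^i(W_i+x)\Big)=\Oh\Big(\sum_v\ell(v)\deg(v)+x^2\Big).\]
By \eqref{eq:tree}, the whole step has charge $\lesssim\delta^2M+\delta^{-6}x^2$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Use the partition into blocks. Let $J$ be obtained from $G[R]$ by contracting the blocks. Its edges are those in the sets $E_C$ with $C$ open. Each block is sent by $\phi$ to a single vertex of the original multigraph $F$, and the routes of its edges start there. So $\mass(J)\leq\mass(F)$. Local redrawing at every vertex of $F$ separates the routes and the blocks, giving $\CR(J)\leq\CR(F)+\mass(F)$. The boundary edges of $R$ end at collar vertices, which are blocks. Hence $\sum_Y(\bd Y)^2\leq\mass(J)+\Oh(k_R)=\Oh(\mu)$. Lemmas~\ref{lem:glue}(a), \ref{lem:insert}, \ref{lem:F} and \ref{lem:virtual} now give
\[\CR(R)\leq Bk_R^2+\Oh(\mu)+\sum_Y\CR(Y).\]
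Thus $\ex(R)\leq\sum_Y\ex(Y)+\Oh(\mu)$, and \eqref{eq:blocks} completes the proof.
\end{proof}

\section{Fat Minors and Planar Decompositions}\label{sec:final}

It remains to reduce arbitrary sets to tight ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have no dummies. We prove by induction on $n:=|X|$ that every $X\subseteq V(G)$ satisfies
\[\ex(X)\leq a\,(2n-n^{1-\eta})\]
for a large constant $a$. The theorem is the case $X=V(G)$. By the choice of $a$ we may assume that $n$ is large. The bound is superadditive in $n$. So we may assume that $X$ is connected and, by Lemma~\ref{lem:split}, that $X$ is linked or $\bd X=0$. Then $\bd X\leq n^{1/2+\eta}$ by Lemma~\ref{lem:flow}(b).

Now $s$-mark $X$ with $s:=n^{1/2+2\eta}$. This lowers $\ex(X)$ by $\Oh(n^{1-\eta})$, and does not raise $\ex(Y)$ for any $Y$. Split $X$ into linked sets by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:tight} to those that are tight. We obtain a partition of $X$ into sets $Y$ such that the original value of $\ex(X)$ is at most
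\[\Oh(n^{1-\eta})+\sum_Y\big(\ex(Y)+\Oh(|Y|^{1-\eta})\big).\]
Each $Y$ is either a linked set that is not tight, or has boundary at most $(2n^{1/2+\eta})^{1-\ga}$. In both cases $\bd Y\leq n^{1/(2+\eps)}$. By \eqref{eq:mark}, $|Y|=\Oh(n^{1/2+2\eta+1/(2+\eps)})=o(n)$. So induction applies to each $Y$, and $T:=\sum_Y|Y|^{1-\eta}\geq2n^{1-\eta}$. Therefore
\[\ex(X)\leq2an-aT+\Oh(T)\leq2an-aT/2\leq a\,(2n-n^{1-\eta}).\qedhere\]
\end{proof}

We finish with the structural consequences.

\begin{theorem}\label{thm:decomp}
Fix $H$, $K$ and $\Delta$. Every $n$-vertex graph with maximum degree at most $\Delta$ and no $K$-fat $H$-minor has:
\begin{enumerate}
\item minor crossing number $\Oh(n)$,
\item a planar decomposition with bounded width and order $n$,
\item a planar decomposition with width $2$ and order $\Oh(n)$.
\end{enumerate}
Moreover, up to isomorphism there are only $2^{\Oh(n)}$ such graphs.
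\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (1), and (1)--(3) are equivalent by \cite{BFW}. An optimal drawing encodes each component as a planar map in which the crossings are marked vertices. These maps have $\Oh(n)$ edges in total, and there are $2^{\Oh(m)}$ planar maps with $m$ edges \cite{Tutte}.
\end{proof}

\end{document}
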